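\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{conventions}[theorem]{Notation and conventions}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gor}{Gor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
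\newcommand{\dd}{\mathrm{d}}

\title[Secant varieties in dimension at least three]{On secant varieties in dimension at least three: Canonical forms and non-Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N07, 14B05, 14C05}
\keywords{Secant variety, Du Bois singularity, rational singularity, Hilbert scheme of points}

\begin{document}

\begin{abstract}
We show that the $k$-th secant variety of a sufficiently positively embedded projective variety of dimension at least $3$ has non-rational singularities for $k\geq 32$, and is not Du Bois for $k\geq 33$. The same holds for its normalization. Thus the theorems of Ein--Niu--Park on curves and of Choi--Lacini--Park--Sheridan on surfaces extend to no variety of higher dimension, not even to $\mathbb{P}^3$. The obstruction is an explicit canonical form on the secant bundle over the Hilbert scheme of points on $\mathbb{P}^3$.
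\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Bertram's work on curves \cite{Ber92}, secant varieties of positive embeddings have been found to have mild singularities in a growing list of cases; see for instance \cite{Ull16,CS18,CMSV18,ENP20,CLPS25,CP26}. In each of these cases the relevant Hilbert scheme of points is smooth, and a projective bundle over it resolves the secant variety.

Let $X$ be a complex projective variety and $L$ a very ample line bundle on $X$. The \emph{$k$-th secant variety}
\[
\sigma_k(X,L)\subset \PP\big(H^0(X,L)^\vee\big)
\]
is the closure of the union of the linear spans of $k$ points of $X$. Ein, Niu, and Park \cite{ENP20} proved that it is normal and Du Bois when $X$ is a smooth curve and $\deg L$ is large. In \cite[Problem~6.3]{ENP20} they asked for an extension of their results to higher dimensions. We consider the following part of this problem.

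\begin{problem}\label{prob}
Let $X$ be a smooth projective variety, fix $k\geq2$, and let $L$ be sufficiently positive. Is $\sigma_k(X,L)$ Du Bois? Does it have rational singularities if $H^i(X,\cO_X)=0$ for all $i>0$?
\end{problem}

\begin{remark}
Both answers are positive for $k=2$ by \cite{Ull16,CS18}, for curves by \cite{ENP20}, and for surfaces and for $k=3$ by Choi, Lacini, Park, and Sheridan \cite[Theorem~A]{CLPS25}. Rational normal curves were treated earlier in \cite{CMSV18}, and effective bounds for $k\leq 3$ are given in \cite{CP26}. Some positivity is necessary: \cite[Section~4]{CS18} contains non-Du Bois examples with $k=2$ and $L$ of low positivity.
\end{remark}

\begin{remark}
By \cite[Theorem~D]{CLPS25}, an open subset of $\sigma_k(X,L)$ has the singularities of the locus of smoothable Gorenstein subschemes in $\Hilb^k(X)$. On this basis the authors of \cite{CLPS25} expect their results to fail when $\dim X$ and $k$ are both large, without exhibiting an example. This source of singularities does not exist for threefolds. There the Gorenstein locus is smooth, and the singular locus of $\sigma_k$ is exactly $\sigma_{k-1}$, as for curves and surfaces (see \cite[Corollary~E]{CLPS25}).
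\end{remark}

We answer both questions in Problem~\ref{prob} in the negative, for every variety of dimension at least $3$. The thresholds for $k$ do not depend on $X$, and the condition on $L$ is effective.

\begin{theorem}\label{thm-main}
Let $X$ be a projective variety and $L$ a very ample line bundle on $X$. Let $A$ be a line bundle with four sections that define a dominant rational map $X\dashrightarrow\PP^3$. Let $e\geq 32$ and $k$ be integers such that
\[
H^0\big(X,L\otimes A^{-(2e+1)}\big)\neq 0
\qquad\text{and}\qquad
32\leq k\leq 33+\binom{e-30}{3}.
\]
\begin{enumerate}
\item[(i)] Neither $\sigma_k(X,L)$ nor its normalization has rational singularities.
\item[(ii)] If $k\geq 33$, neither $\sigma_k(X,L)$ nor its normalization is Du Bois.
\end{enumerate}
\end{theorem}

Together with \cite{ENP20,CLPS25}, this determines the varieties for which the first question has a positive answer for all $k$.

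\begin{corollary}\label{cor-dichotomy}
For a smooth projective variety $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] for each $k$, the variety $\sigma_k(X,L)$ is Du Bois when $L$ is sufficiently positive;
\item[(ii)] $\dim X\leq 2$.
\end{enumerate}
\end{corollary}

For Veronese embeddings, that is, for symmetric tensors of bounded border rank, the theorem reads as follows.

\begin{corollary}\label{cor-veronese}
Let $n\geq 3$, $d\geq 65$, and $k\leq 33+\binom{\lfloor (d-61)/2\rfloor}{3}$. Then $\sigma_k(\PP^n,\cO(d))$ has non-rational singularities if $k\geq 32$, and it is not Du Bois if $k\geq 33$.
\end{corollary}

The upper bound on $k$ grows like $d^3/48$, while the secant varieties of $(\PP^3,\cO(d))$ begin to fill the ambient space at $k\sim d^3/24$ (see \cite{AH95}). So for $n=3$ the corollary covers asymptotically half of all proper secant varieties.

Let us explain where the number $32$ comes from. A general point of the cone over $\sigma_k(\PP^3,\cO(d))$ is a sum $\sum_i a_i\operatorname{ev}_{p_i}$ of evaluations at points $p_i=(x_i,y_i,z_i)\in\bA^3$. We study the form
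\begin{equation}\label{eq-Omega}
\Omega=\bigwedge_{i=1}^k \dd a_i\wedge \dd x_i\wedge \dd y_i\wedge \dd z_i .
\end{equation}
It remains regular when the points $p_i$ collide to a Gorenstein scheme, and all other collisions occur in codimension at least $4$ in the secant variety. Now let $m$ of the points approach each other at a common rate $\varepsilon$. The differentials of the points contribute $\varepsilon^{3(m-1)}\,\dd\varepsilon/\varepsilon$ to $\Omega$. The differentials of the weights contribute $\varepsilon^{-w}$, where $w$ is the smallest possible sum of the degrees of $m$ distinct monomials in three variables. For $m=32$ we have $w=93=3(m-1)$, and $\Omega$ has a simple pole. For $m=33$ it has a double pole. We convert these poles into cohomology classes, which can be pulled back from $\PP^3$ to any $X$.

We do not determine what happens for $4\leq k\leq 31$. We also do not decide whether secant varieties of threefolds are normal or Cohen--Macaulay; see Question~\ref{question}.

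\medskip
The sections are arranged in the following way.
\begin{enumerate}
\item In Section~\ref{sec-DB}, we construct cohomology classes from the poles of a canonical form.
\item Section~\ref{sec-bundle} contains a codimension estimate on the Gorenstein locus of $\Hilb^k(\PP^3)$, and a resolution of an open subset of the secant variety.
\item In Section~\ref{sec-form}, we locate the poles of $\Omega$.
\item In Section~\ref{sec-sing}, we prove Theorem~\ref{thm-main} and draw consequences for the equations of secant varieties.
\end{enumerate}

\begin{conventions}\leavevmode
\begin{enumerate}
\item We work over $\CC$. Varieties are irreducible and reduced, and $\PP(V)$ is the space of lines in $V$.
\item Our $\sigma_k$ is denoted by $\Sigma_{k-1}$ in \cite{ENP20}. We write $\widehat\sigma_k(X,L)\subset H^0(X,L)^\vee$ for its affine cone.
\item A statement holds for \emph{sufficiently positive} $L$ if there is a line bundle $L_0$ such that it holds whenever $L\otimes L_0^{-1}$ is ample.
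\item $S_j$ is the space $H^0(\PP^3,\cO(j))$, and $\bA^3\subset\PP^3$ is the chart $X_0\neq0$.
\end{enumerate}
\end{conventions}

\section{Poles of canonical forms and Du Bois complexes}\label{sec-DB}

It is well known that poles of canonical forms on a resolution obstruct rational singularities, and that non-logarithmic poles obstruct Du Bois singularities; see \cite{KSS10}. In this section we prove a version of this principle which requires no normality and which keeps track of the obstruction on an intermediate birational model.

\subsection{The Du Bois complex}
Let $T$ be a reduced separated scheme of finite type. Its Du Bois complex $\DB_T\in D^b_{\mathrm{coh}}(T)$ comes with a morphism $\cO_T\to\DB_T$, and $T$ is \emph{Du Bois} if this is an isomorphism. We use the following standard facts (see \cite{DB81,Ste85,Kov11} and \cite[Chapter~6]{Kol13}).
\begin{enumerate}
\item[(D1)] $\DB_T$ is contravariantly functorial in $T$, and it commutes with \'etale pullback.
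\item[(D2)] For a reduced closed subscheme $\Sigma\subset T$, there is a distinguished triangle
\[
\DB_{T,\Sigma}\longrightarrow\DB_T\longrightarrow\DB_\Sigma\xrightarrow{+1},
\]
which is functorial for morphisms of pairs.
\item[(D3)] Let $\pi\colon B\to T$ be proper and an isomorphism over $T\setminus\Sigma$. Suppose that $B$ is smooth and $E=\pi^{-1}(\Sigma)_{\mathrm{red}}$ is a simple normal crossing (snc) divisor. Then pullback gives an isomorphism $\DB_{T,\Sigma}\cong R\pi_*\cO_B(-E)$.
\end{enumerate}

\begin{lemma}\label{lem-support}
For $i\geq1$, every component of $\Supp\cH^i(\DB_T)$ has dimension at most $\dim T-i-1$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the singular locus of $T$, and take a resolution $\pi$ as in (D3). The sheaf $R^i\pi_*\cO_B(-E)$ is supported where the fibers of $\pi$ have dimension at least $i$. Since $\dim E\leq\dim T-1$, this locus has dimension at most $\dim T-1-i$. We conclude by (D2) and induction on $\dim T$.
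\end{proof}

\subsection{Cohomology classes associated with poles}

\begin{lemma}\label{lem-duality}
Let $Y$ be an affine variety of dimension $N$, and let $\pi\colon B\to Y$ be projective and birational, with $B$ smooth. Let $0\leq G\leq E$ be divisors on $B$. Let $\Omega$ be a rational $N$-form which has the same polar divisor $P\neq0$ as a section of $\omega_B(G)$ and as a section of $\omega_B(E)$. Let $y$ be the generic point of a component of $\pi(P)$, let $c$ be its codimension in $Y$, and put $P_y=P\times_Y\Spec\cO_{Y,y}$. Then the map
\[
H^{c-1}\big(B,\cO_B(-E)\big)\longrightarrow H^{c-1}\big(P_y,\cO_{P_y}(-G)\big)
\]
is nonzero.
\end{lemma}

\begin{proof}
Put $B_y=B\times_Y\Spec\cO_{Y,y}$. Since $Y$ is affine, it is enough to show that the composition
\begin{equation}\label{eq-composition}
H^{c-1}(B_y,\cO(-E))\longrightarrow H^{c-1}(P_y,\cO(-E))\longrightarrow H^{c-1}(P_y,\cO(-G))
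\end{equation}
is nonzero. The fibers of $B_y\to\Spec\cO_{Y,y}$ have dimension at most $c-1$. Hence $H^c(B_y,\cO(-E-P))=0$, and the first map is surjective.

Choose $t_1,\dots,t_{N-c}\in\cO(Y)$ whose images form a transcendence basis of $\kappa(y)$, and let $K=\CC(t_1,\dots,t_{N-c})$. The generic fiber $B_K$ of $B\to\bA^{N-c}$ is smooth of dimension $c$ over $K$, and its canonical bundle is isomorphic to the restriction of $\omega_B$. The point $y$ is isolated in $\pi(P)_K$. So $P_y$ is open and closed in the Cartier divisor $P_K$, and it is projective over $K$. Its dualizing sheaf is $\omega_B(P)|_{P_y}$. By Serre duality, the second map in \eqref{eq-composition} is dual to
\[
H^0\big(P_y,\omega_B(P+G)|_{P_y}\big)\longrightarrow H^0\big(P_y,\omega_B(P+E)|_{P_y}\big).
\]
This map sends the restriction of $\Omega$ to the restriction of $\Omega$. The latter is nonzero because $\Omega$, as a section of $\omega_B(P+E)$, vanishes along no component of $P$.
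\end{proof}

\begin{proposition}\label{prop-classes}
Let $B\xrightarrow{\alpha}W\xrightarrow{f}Y$ be projective birational morphisms of $N$-dimensional varieties, with $B$ smooth, $W$ normal, and $Y$ affine. Put $\pi=f\circ\alpha$. Let $\Omega$ be a rational $N$-form on $B$. Suppose that its polar locus is an snc divisor, and that each component $D$ of this divisor satisfies
\begin{equation}\label{eq-contracted}
\dim\alpha(D)=\dim\pi(D)\leq N-3 .
\end{equation}
\begin{enumerate}
\item[(i)] If $\Omega$ has a pole, then for some $q>0$ there is a class $\eta\in H^q(B,\cO_B)$ with nonzero image in $H^0(W,R^q\alpha_*\cO_B)$.
\item[(ii)] If $\Omega$ has a pole of order at least $2$, then for some $q>0$ there is a class $\eta\in \mathbb{H}^q(Y,\DB_Y)$ with nonzero image in $H^0(W,\cH^q(\DB_W))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{lem-duality} with $G=E=0$, and put $q=c-1$. By \eqref{eq-contracted} we have $c\geq3$, and $\alpha(P_y)$ consists of finitely many points $w$, each with closure of dimension $N-c$. Therefore
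\[
H^q(P_y,\cO_{P_y})=\bigoplus_w (R^q\alpha_*\cO_P)_w .
\]
The lemma gives a class in $H^q(B,\cO_B)$ with nonzero image in this sum. Its germ in $R^q\alpha_*\cO_B$ is then nonzero at one of the points $w$.

(ii) We first modify $B$. Choose a proper closed subset $\Sigma_Y\subset Y$ outside which $\pi$ is an isomorphism. Blow up over $\Sigma_Y$ to obtain a smooth model $B_1\to B$ on which the preimage of $\Sigma_Y$ is an snc divisor. Let $\Sigma_W\subset W$ be the locus over which $B_1\to W$ is not an isomorphism. Then $f(\Sigma_W)\subset\Sigma_Y$, and $\dim\Sigma_W\leq N-2$ since $W$ is normal. Blow up further over $\Sigma_W$ to obtain a smooth model $B_2$ on which the reduced preimages $G$ of $\Sigma_W$ and $E$ of $\Sigma_Y$ are both snc divisors. We have $G\leq E$. Denote the morphism $B_2\to W$ by $\alpha_2$.

By \eqref{eq-contracted}, the polar locus of $\Omega$ on $B$ maps into $\Sigma_W$. So all poles of $\Omega$ on $B_2$ lie in $G$. Consequently $\Omega$ has the same polar divisor $P$ as a section of $\omega_{B_2}(G)$ and of $\omega_{B_2}(E)$, and $P$ is supported on the poles of order at least $2$. In particular $P\neq0$. A form with logarithmic poles along an snc divisor pulls back to a form with logarithmic poles. Hence $\alpha_2(P)$ is the union of the sets $\alpha(D)$, where $D\subset B$ runs over the poles of order at least $2$.

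Now apply Lemma~\ref{lem-duality} to $B_2$, and argue as in (i). We obtain $q=c-1\geq2$, a point $w\in W$ whose closure has dimension $N-c$, and a class $\tilde\eta\in H^q(B_2,\cO(-E))$ with nonzero germ in $(R^q\alpha_{2*}\cO(-G))_w$. By (D2) and (D3), there is a commutative square
\[
\xymatrix{
H^q(B_2,\cO(-E))\ar[r]\ar[d] & \mathbb{H}^q(Y,\DB_Y)\ar[d]^{f^*}\\
H^q(B_2,\cO(-G))\ar[r] & \mathbb{H}^q(W,\DB_W)
}
\]
and an exact sequence
\[
\cH^{q-1}(\DB_{\Sigma_W})\longrightarrow R^q\alpha_{2*}\cO(-G)\longrightarrow\cH^q(\DB_W).
\]
By Lemma~\ref{lem-support}, the support of the sheaf on the left has dimension at most $(N-2)-(q-1)-1=N-c-1$. So the second map is injective at $w$. The image $\eta$ of $\tilde\eta$ in $\mathbb{H}^q(Y,\DB_Y)$ has the required property.
\end{proof}

\section{Secant bundles over Hilbert schemes of points}\label{sec-bundle}

\subsection{The Gorenstein locus}
Let $\Gor^k\subset\Hilb^k(\PP^3)$ be the open subset of Gorenstein subschemes. It is smooth and irreducible of dimension $3k$ (see \cite[Section~2]{CN09}). We need to know that its only boundary divisor is the obvious one.

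\begin{lemma}\label{lem-codim}
The subschemes supported at $k-2$ or fewer points form a closed subset of codimension at least $2$ in $\Gor^k$.
\end{lemma}

\begin{proof}
Call such subschemes \emph{degenerate}. They are the ones with a point of length at least $3$ or with two points of length at least $2$. Near a subscheme $Z$, the Hilbert scheme is analytically the product of the Hilbert schemes of the connected components of $Z$. In each factor the nonreduced schemes have positive codimension. So it suffices to prove the estimate near a Gorenstein scheme $Z$ supported at $0\in\bA^3$.

Every divisor on the smooth variety $\Gor^k$ is Cartier. It is therefore enough to construct a deformation of $Z$ over a smooth analytic germ in which the degenerate fibers occur in codimension at least $2$.

By the Buchsbaum--Eisenbud theorem \cite{BE77}, the ideal of $Z$ at $0$ is generated by the submaximal Pfaffians of an alternating matrix $M_0$ of odd size $\mu\geq3$. We may take its entries to be polynomials. Fix $\delta\geq3$ bounding their degrees, and let $V$ be the space of alternating $\mu\times\mu$ matrices of polynomials of degree at most $\delta$. The submaximal Pfaffians define a subscheme $\mathcal{Z}\subset V\times\bA^3$. It is the preimage of the generic Pfaffian variety under the smooth evaluation map $V\times\bA^3\to\wedge^2\CC^\mu$, so it is Cohen--Macaulay of codimension $3$. The germ of $\mathcal{Z}$ at $(M_0,0)$ is finite over the germ $(V,M_0)$, and hence flat. This is our deformation.

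Fix $p\in\bA^3$ and $\ell\in\{2,3\}$. The condition $\length\cO_{\mathcal{Z}_M,p}\geq\ell$ depends only on the $(\ell-1)$-jet of $M$ at $p$. We claim that it has codimension at least $\ell+2$ in the space of such jets. The matrices $M(p)$ of corank at least $5$ have codimension $10$ and can be ignored. Near a matrix of corank $3$, take the Schur complement of an invertible principal block of size $\mu-3$. Its three entries $g=(g_1,g_2,g_3)$ generate the Pfaffian ideal, and the map from jets of $M$ to jets of $g$ is a submersion. The length is at least $2$ exactly when $g(p)=0$ and the Jacobian determinant of $g$ vanishes at $p$. These conditions define an irreducible set of codimension $4$. It contains a jet of the form $(x,y,z^2)$, which has length $2$. So the jets of length at least $3$ have codimension at least $5$, and the claim holds.

Letting $p$ vary, we see that the fibers with a point of length at least $3$ occur in codimension at least $5-3=2$. For $p\neq p'$, the space $V$ surjects onto the product of the spaces of $1$-jets at $p$ and $p'$. So the fibers with two nonreduced points occur in codimension at least $8-6=2$.
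\end{proof}

\subsection{Linear spans of finite subschemes}
From now on, $e$ and $k$ are as in Theorem~\ref{thm-main}. We put
\[
d=2e+1,\qquad m=\min(k,33),\qquad \gamma=k-m,\qquad Y=\widehat\sigma_k(\PP^3,\cO(d))\subset S_d^\vee .
\]
We say that a finite subscheme $Z\subset\PP^3$ is \emph{independent} if $S_e\to H^0(\cO_Z(e))$ is surjective. In this case
\[
\langle Z\rangle:=H^0(\cO_Z(d))^\vee
\]
is a linear subspace of $S_d^\vee$. Subschemes of independent schemes are independent. The next lemma is the catalecticant argument of \cite{BB14}, in the form that we need.

\begin{lemma}\label{lem-span}
Let $Z$ be independent and $\varphi\in\langle Z\rangle$. There is a Gorenstein subscheme $Z_\varphi\subset Z$ with $\varphi\in\langle Z_\varphi\rangle$ and
\begin{equation}\label{eq-cat}
I(Z_\varphi)_{e+1}=\{g\in S_{e+1}\mid \varphi(gS_e)=0\}.
\end{equation}
The scheme $Z_\varphi$ depends only on $\varphi\in S_d^\vee$. Its support consists of the points of $Z$ at which the component of $\varphi$ is nonzero.
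\end{lemma}

\begin{proof}
Trivialize $\cO_Z(1)$, and regard $\varphi$ as a functional on the algebra $\cO_Z$. Let $Z_\varphi$ be defined by the ideal $\{g\mid\varphi(g\cO_Z)=0\}$. Its support is as described. The pairing $(g,h)\mapsto\varphi(gh)$ is perfect on $\cO_{Z_\varphi}$, so $Z_\varphi$ is Gorenstein. Formula \eqref{eq-cat} holds because $S_e$ surjects onto $\cO_Z$. Since $Z_\varphi$ is independent, its ideal sheaf is $(e+1)$-regular. Thus $Z_\varphi$ is cut out by the space \eqref{eq-cat}.
\end{proof}

Let $\overline H\subset\Hilb^k(\PP^3)$ be the closure of the locus of reduced schemes, with its reduced structure, and let $H\subset\overline H$ be the open subset of independent schemes. The \emph{secant bundle}
\[
\mathcal{B}=\{(Z,\varphi)\mid Z\in H,\ \varphi\in\langle Z\rangle\}\subset H\times S_d^\vee
\]
is a vector bundle of rank $k$ over $H$. Choose a projective resolution $\widetilde H\to H$ that is an isomorphism over $H\cap\Gor^k$ and such that the preimage $F$ of $H\setminus\Gor^k$ is an snc divisor. Put $B=\mathcal{B}\times_H\widetilde H$, and let
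\[
\pi\colon B\longrightarrow Y,\qquad \rho\colon B\longrightarrow \Sym^k\PP^3
\]
be the morphisms that remember $\varphi$ and the cycle of $Z$, respectively. The variety $B$ is smooth of dimension $4k$.

\begin{proposition}\label{prop-contracted}
The morphism $\pi$ is birational. If $D\subset B$ is the preimage of a component of $F$, then
\[
\dim\,(\pi,\rho)(D)=\dim\pi(D)\leq 4k-4 .
\]
\end{proposition}

\begin{proof}
The morphism $\pi$ is dominant. For a general point of $B$, the scheme $Z$ is reduced and $Z=Z_\varphi$. So $\pi$ is injective on a dense open subset by Lemma~\ref{lem-span}, and it is birational.

At a point of $D$ the scheme $Z$ is not Gorenstein, so $Z_\varphi$ has some length $j\leq k-1$. The spans of independent Gorenstein schemes of length $j$ sweep out a set of dimension at most $3j+j$. Hence $\dim\pi(D)\leq4k-4$. At a general point of $D$, the functional $\varphi$ is general in $\langle Z\rangle$, so $\Supp Z=\Supp Z_\varphi$. Thus on a dense open subset of $D$ the value of $\pi$ determines the value of $\rho$ up to finitely many choices. This gives the equality.
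\end{proof}

\subsection{Properness}
When $k$ is large compared with $e$, we have $H\neq\overline H$, and $\pi$ is not proper. We show that it is proper near the points that matter to us. Since $\gamma\leq\binom{e-30}{3}=\dim S_{e-33}$, we can fix a set $\Gamma\subset\bA^3$ of $\gamma$ points imposing $\gamma$ conditions on $S_{e-33}$. For $k\leq33$ it is empty.

\begin{lemma}\label{lem-proper}
Every subscheme $Z_0\supset\Gamma$ of length $k$ is independent. If $Z_0\in H$ and $\varphi_0\in\langle Z_0\rangle$ satisfy $\Gamma\subset Z_{\varphi_0}$, then $\pi$ is projective over a neighborhood of $\varphi_0$ in $Y$.
\end{lemma}

\begin{proof}
The Hilbert function of a finite scheme increases strictly until it reaches the length. So every finite scheme $Z'\supset\Gamma$ satisfies
\begin{equation}\label{eq-growth}
h_{Z'}(e-33+j)\geq\min(\length Z',\ \gamma+j)\qquad\text{for } j\geq0 .
\end{equation}
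As $k\leq\gamma+33$, the case $j=33$ gives the first statement.

Let $\overline{\mathcal{B}}$ be the closure of $\mathcal{B}$ in $\overline H\times Y$. It is projective over $Y$, and $\mathcal{B}$ is the open subset lying over $H$. We must show that $Z\in H$ for every point $(Z,\varphi_0)\in\overline{\mathcal{B}}$. Write this point as the limit of a curve $(Z_t,\varphi_t)$ in $\mathcal{B}$, and let $U\subset S_{e+1}$ be the limit of the subspaces $I(Z_t)_{e+1}$. Then $U$ has codimension $k$, it is contained in $I(Z)_{e+1}$, and $\varphi_0(US_e)=0$. By \eqref{eq-cat} we also have $U\subset I(\Gamma)_{e+1}$. Hence $h_{Z\cup\Gamma}(e+1)\leq k$. Since $\gamma+34>k$, the case $j=34$ of \eqref{eq-growth} gives $\length(Z\cup\Gamma)\leq k$. Therefore $Z\supset\Gamma$, and $Z$ is independent.
\end{proof}

\section{The canonical form of the secant bundle}\label{sec-form}

On $\bA^3$ we trivialize $\cO(d)$ by $X_0^d$. If $Z=\{p_1,\dots,p_k\}\subset\bA^3$ is reduced, an element of $\langle Z\rangle$ is uniquely of the form $\sum_i a_i\operatorname{ev}_{p_i}$. Forms of degree $4$ commute, so the expression \eqref{eq-Omega} does not depend on the order of the points. It defines a rational $4k$-form $\Omega$ on $B$.

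\subsection{Regularity over the Gorenstein locus}

\begin{proposition}\label{prop-regular}
All poles of $\Omega$ lie over $F$.
\end{proposition}

\begin{proof}
The form $\dd a\wedge\dd x\wedge\dd y\wedge\dd z$ is regular on the total space of $\cO_{\PP^3}(-d)$. Indeed, in the coordinates $(a',u,v,w)=(ax^d,1/x,y/x,z/x)$ it equals $\pm u^{d-4}\,\dd a'\wedge\dd u\wedge\dd v\wedge\dd w$. Hence $\Omega$ is regular over the locus of reduced subschemes of $\PP^3$.

By Lemma~\ref{lem-codim}, it remains to check $\Omega$ at a general point of the irreducible divisor where $Z$ is supported at $k-1$ points. There we may assume $Z\subset\bA^3$. Locally analytically, the $k-2$ simple points split off as a factor, and we are reduced to the case of two points. Write them as
\[
p_1=p+t(1,u,v),\qquad p_2=p-t(1,u,v).
\]
Then $p$, $s=t^2$, $u$, $v$ are coordinates on $\Hilb^2(\bA^3)$. The functions $1$ and $x-x(p)$ form a basis of $\cO_Z$, so
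\[
b_0=a_1+a_2,\qquad b_1=t(a_1-a_2)
\]
are linear coordinates on the fibers of the secant bundle. Let $\dd p$ denote the standard volume form of $\bA^3$. We have
\[
\dd p_1\wedge\dd p_2=\pm8t^2\,\dd p\wedge\dd t\wedge\dd u\wedge\dd v=\pm4t\,\dd p\wedge\dd s\wedge\dd u\wedge\dd v ,
\]
and $\dd b_0\wedge\dd b_1\equiv-2t\,\dd a_1\wedge\dd a_2$ modulo $\dd t$. Therefore
\[
\Omega=\pm2\,\dd b_0\wedge\dd b_1\wedge\dd p\wedge\dd s\wedge\dd u\wedge\dd v,
\]
which is regular.
\end{proof}

\subsection{A pole in Haiman coordinates}
We now let $m$ points collide. The limit ideals lie between two consecutive powers of a maximal ideal, like those used by Iarrobino in \cite{Iar72}. We compute in the chart of the Hilbert scheme given by a monomial basis, as in \cite{Hai98}.

\begin{proposition}\label{prop-pole}
There is an affine open subset $Y_0\subset Y\setminus\{0\}$ such that $B_0=\pi^{-1}(Y_0)$ is projective over $Y_0$, and such that $\Omega$ has a pole of order at least $m-31$ along some divisor of $B_0$.
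\end{proposition}

\begin{proof}
Let $\lambda\subset\mathbb{Z}_{\geq0}^3$ consist of all $20$ exponents of degree at most $3$, together with $m-20$ of the $15$ exponents of degree $4$. Then $\lambda$ has $m$ elements, and
\begin{equation}\label{eq-weight}
\sum_{\nu\in\lambda}|\nu|=3\cdot1+6\cdot2+10\cdot3+4(m-20)=4m-35 .
\end{equation}
For $\xi=(\xi_1,\dots,\xi_m)\in(\bA^3)^m$, put $\Delta(\xi)=\det(\xi_i^\nu)_{1\leq i\leq m,\,\nu\in\lambda}$. This polynomial is nonzero and homogeneous. It is invariant under simultaneous translations of the $\xi_i$, because these act unipotently on the span of the monomials with exponents in $\lambda$. So the set $\Xi$ of those $\xi$ for which
\[
\Delta(\xi)\neq0,\qquad \xi_m=0,\qquad x(\xi_1)=1
\]
is a nonempty open subset of $\bA^{3m-4}$. For $(p,\varepsilon,\xi)\in\bA^3\times\bA^1\times\Xi$, set
\[
p_i=p+\varepsilon\xi_i,\qquad 1\leq i\leq m .
\]
If $\dd\xi$ is the standard volume form on $\Xi$, then
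\begin{equation}\label{eq-points}
\dd p_1\wedge\dots\wedge\dd p_m=\pm\,\varepsilon^{3m-4}\,\dd p\wedge\dd\varepsilon\wedge\dd\xi .
\end{equation}

We claim that the family of schemes $\{p_1,\dots,p_m\}$ extends flatly across $\varepsilon=0$. For each exponent $\beta\notin\lambda$, there are regular functions $c_\nu^\beta$ on $\Xi$ with $\xi_i^\beta=\sum_{\nu\in\lambda}c^\beta_\nu(\xi)\xi_i^\nu$ for all $i$. Write $\mathbf{x}=(x,y,z)$. For $\varepsilon\neq0$, the relations
\begin{equation}\label{eq-Haiman}
(\mathbf{x}-p)^\beta=\sum_{\nu\in\lambda}\varepsilon^{|\beta|-|\nu|}\,c_\nu^\beta(\xi)\,(\mathbf{x}-p)^\nu
\end{equation}
hold on $\{p_1,\dots,p_m\}$. Since $|\beta|\geq4\geq|\nu|$, their coefficients are regular at $\varepsilon=0$. So the commuting matrices of multiplication by $x,y,z$ in the basis $\{(\mathbf{x}-p)^\nu\}_{\nu\in\lambda}$ extend across $\varepsilon=0$. They define a flat family of subschemes with this basis, which proves the claim. At $\varepsilon=0$ the subscheme is supported at $p$, because the right-hand side of \eqref{eq-Haiman} vanishes there for $|\beta|\geq5$.

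The values $b_\nu=\varphi((\mathbf{x}-p)^\nu)$, $\nu\in\lambda$, are linear coordinates on the bundle of functionals $\varphi$ on this family. For $\varepsilon\neq0$ we have $b_\nu=\varepsilon^{|\nu|}\sum_ia_i\xi_i^\nu$. By \eqref{eq-weight}, the determinant of this change of fiber coordinates is $\pm\varepsilon^{4m-35}\Delta(\xi)$. With \eqref{eq-points}, we obtain
\begin{equation}\label{eq-pole}
\bigwedge_{i=1}^m\dd a_i\wedge\dd p_i=\pm\frac{1}{\varepsilon^{\,m-31}\,\Delta(\xi)}\ \bigwedge_{\nu\in\lambda}\dd b_\nu\wedge\dd p\wedge\dd\varepsilon\wedge\dd\xi .
\end{equation}

Add $\gamma$ further weighted points $(a_i,p_i)$, $m<i\leq k$. In the resulting parameter space of dimension $4k$, choose a point $v_0$ at which $\varepsilon=0$, $p\notin\Gamma$, $b\neq0$, and the additional points are those of $\Gamma$ with weights $1$. By Lemma~\ref{lem-proper}, the corresponding scheme of length $k$ is independent. So we have a dominant morphism $V\to\mathcal{B}$ from an open neighborhood $V$ of $v_0$. The functional $\varphi_0$ at $v_0$ is nonzero, and $\Gamma\subset Z_{\varphi_0}$. By Lemma~\ref{lem-proper}, it has an affine neighborhood $Y_0\subset Y\setminus\{0\}$ over which $\pi$ is projective.

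Since $B\to\mathcal{B}$ is proper and birational, the map $V\dashrightarrow B$ is defined at the generic point of the divisor $\{\varepsilon=0\}$. It sends this point into $B_0$. By \eqref{eq-pole}, the pullback of $\Omega$ has a pole of order $m-31$ there. So $\Omega$ is not regular on $B_0$. If $m=33$, then $\Omega$ cannot have only simple poles on $B_0$. Indeed, its polar locus is snc by Proposition~\ref{prop-regular}, so it would be a logarithmic form, and its pullback would have at most a simple pole.
\end{proof}

\section{Singularities of secant varieties}\label{sec-sing}

\subsection{From $\PP^3$ to an arbitrary variety}
The cone over the secant variety of $X$ maps to $Y$ by a linear projection. This map acquires local sections in the \'etale topology once we also remember the cycle of the $k$ points. That is the reason for the intermediate model $W$ in Proposition~\ref{prop-classes}.

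\begin{proof}[Proof of Theorem~\ref{thm-main}]
\emph{Step 1: The classes.}
Take $B_0\to Y_0$ as in Proposition~\ref{prop-pole}. Let $W$ be the normalization of the image of
\[
(\pi,\rho)\colon B_0\longrightarrow Y_0\times\Sym^k\PP^3 .
\]
We obtain projective birational morphisms $B_0\xrightarrow{\alpha}W\to Y_0$, with $\alpha_*\cO_{B_0}=\cO_W$. By Propositions~\ref{prop-contracted}, \ref{prop-regular}, and~\ref{prop-pole}, we can apply Proposition~\ref{prop-classes}. It gives an integer $q>0$, a class $\eta$, and a closed point $w\in W$ as follows.
\begin{itemize}
\item For part (i) of the theorem, $\eta\in H^q(B_0,\cO_{B_0})$ has nonzero germ in $(R^q\alpha_*\cO_{B_0})_w$.
\item For part (ii), $\eta\in\mathbb{H}^q(Y_0,\DB_{Y_0})$ has nonzero germ in $\cH^q(\DB_W)_w$.
\end{itemize}
Let $\zeta\in\Sym^k\PP^3$ be the image of $w$.

\smallskip
\emph{Step 2: The projection.}
Let $s_0,\dots,s_3$ be the given sections of $A$, and let $s$ be a nonzero section of $L\otimes A^{-d}$. Let $X^\circ$ be the open subset of the smooth locus of $X$ where $s\neq0$ and the $s_i$ have no common zero. We have a dominant morphism $u\colon X^\circ\to\PP^3$, and $s$ gives an isomorphism $u^*\cO(d)\cong L|_{X^\circ}$.

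Choose $k$ general points of $X^\circ$. Then $u$ is smooth at these points, and their span meets the smooth locus of $\widehat\sigma_k(X,L)$. Intersect $X$ with $\dim X-3$ general hypersurfaces of large degree through the points, and pass to an open subset. By Bertini's theorem, we obtain an irreducible locally closed threefold $X'\subset X^\circ$ which contains the $k$ points and is \'etale over $\PP^3$. The set $u(X')$ is open and dense. After a linear change of $s_0,\dots,s_3$, we may assume that it contains the support of $\zeta$.

Let $\tau\colon H^0(X,L)^\vee\to S_d^\vee$ be the transpose of $g\mapsto s\cdot g(s_0,\dots,s_3)$. It maps the cone over $X$ into the cone over the Veronese threefold, so it maps $\widehat\sigma_k(X,L)$ into $Y$. Let $T$ be either the variety
\[
\widehat\sigma_k(X,L)\cap\tau^{-1}(Y_0)
\]
or its normalization. In both cases $T$ is affine. As $0\notin Y_0$, it is an open subset of a $\mathbb{G}_m$-bundle over $\sigma_k(X,L)$ or over the normalization of $\sigma_k(X,L)$. So it suffices to show that $T$ does not have rational singularities in case (i), and that $T$ is not Du Bois in case (ii).

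\smallskip
\emph{Step 3: The local section.}
Let $Q\subset\Sym^kX'$ be the open set of cycles on whose support $u$ is injective. Since $u|_{X'}$ is a local analytic isomorphism, the morphism $Q\to\Sym^k\PP^3$ is \'etale, and $Z'\mapsto u(Z')$ identifies the part of $\Hilb^k(X')$ over $Q$ with $\Hilb^k(\PP^3)\times_{\Sym^k\PP^3}Q$. Let
\[
\alpha'\colon B'\longrightarrow W'
\]
be the base change of $\alpha$ along $Q\to\Sym^k\PP^3$. The cycle $\zeta$ lifts to $Q$, so $w$ lifts to a point $w'\in W'$. The scheme $B'$ is \'etale over $B_0$. It is irreducible, because its dense open subset of reduced schemes is open in a vector bundle over an open subset of $\Sym^kX'$.

A point of $B'$ determines a subscheme $Z'\subset X'$ and a functional on $H^0(L|_{Z'})$, and hence a functional on $H^0(X,L)$. This defines a morphism $B'\to H^0(X,L)^\vee$ whose composition with $\tau$ is the natural map $B'\to Y_0$. Its image lies in $\widehat\sigma_k(X,L)$, since this is so when $Z'$ is reduced. By the choice of $X'$, the generic point of $B'$ maps to the smooth locus of $\widehat\sigma_k(X,L)$. As $B'$ is normal, we obtain a morphism $B'\to T$ for either choice of $T$.

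By flat base change, $\alpha'_*\cO_{B'}=\cO_{W'}$. Since $T$ is affine, $B'\to T$ factors through $W'$. We arrive at a commutative diagram
\[
\xymatrix{
B'\ar[r]^{\alpha'}\ar[d] & W'\ar[r]\ar[d] & T\ar[d]^{\tau}\\
B_0\ar[r]^{\alpha} & W\ar[r] & Y_0\rlap{,}
}
\]
in which the left square is cartesian and has \'etale vertical arrows.

\smallskip
\emph{Step 4: Proof of} (ii).
Suppose that $T$ is Du Bois. Then $\mathbb{H}^q(T,\DB_T)=H^q(T,\cO_T)=0$, because $T$ is affine and $q>0$. So the pullback of $\eta$ to $W'$ vanishes. But $W'\to W$ is \'etale, so by (D1) this pullback has a nonzero germ at $w'$. This is a contradiction.

\smallskip
\emph{Step 5: Proof of} (i).
Let $T^\circ$ be the set of smooth points of $T$ that lie over the open set where $B_0\to Y_0$ is an isomorphism. The generic point of $B'$ maps to $T^\circ$. Choose a resolution $\widetilde T\to T$ that is an isomorphism over $T^\circ$ and such that $\widetilde T\dashrightarrow B_0$ is a morphism. Choose also a projective birational morphism $B''\to B'$, with $B''$ smooth, such that $B''\dashrightarrow\widetilde T$ is a morphism. Then the pullback
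\[
H^q(B_0,\cO)\longrightarrow H^q(B',\cO)=H^q(B'',\cO)
\]
factors through $H^q(\widetilde T,\cO)$. By flat base change, the pullback of $\eta$ has a nonzero germ in $(R^q\alpha'_*\cO_{B'})_{w'}$. Hence $H^q(\widetilde T,\cO)\neq0$. As $T$ is affine, it does not have rational singularities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-dichotomy}]
For $\dim X\leq2$, statement (i) is contained in \cite[Theorem~A]{CLPS25}. Suppose $\dim X\geq3$, and let $A$ be very ample. Four general sections of $A$ define a dominant rational map to $\PP^3$. Given $k\geq33$, choose $e\geq32$ with $k\leq33+\binom{e-30}{3}$. For sufficiently positive $L$, the bundle $L\otimes A^{-(2e+1)}$ has a nonzero section. So $\sigma_k(X,L)$ is not Du Bois by Theorem~\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-veronese}]
For the degree $d$ in the corollary, apply Theorem~\ref{thm-main} with $A=\cO(1)$ and $e=\lfloor(d-1)/2\rfloor$.
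\end{proof}

\subsection{Coordinate rings}
The coordinate rings of the secant varieties of rational normal curves are the Hankel determinantal rings, which have rational singularities by \cite{CMSV18}. Theorem~\ref{thm-main} shows that several standard tools for determinantal rings are not available for their analogues in higher dimensions.

\begin{corollary}
In the situation of Theorem~\ref{thm-main}, let $I$ be the homogeneous ideal of $\sigma_k(X,L)$, and let $R$ be its homogeneous coordinate ring.
\begin{enumerate}
\item[(i)] $R$ is not a direct summand, as an $R$-module, of any finitely generated $R$-algebra with rational singularities.
\item[(ii)] If $k\geq33$, then $R$ is not of dense $F$-injective type. In particular, for a Veronese embedding, the reduction of $R$ modulo $p$ is $F$-split for at most finitely many primes $p$.
\item[(iii)] If $k\geq33$, then $I$ has no squarefree initial ideal, for any linear coordinates and any monomial order.
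\end{enumerate}
\end{corollary}

\begin{proof}
Rational singularities descend to direct summands by \cite{Bou87}, which gives (i). Rings of dense $F$-injective type are Du Bois by \cite{Sch09}, which gives (ii).

For (iii), suppose that $I$ has a squarefree initial ideal. Realize it by a vector of positive integer weights, and let $\mathcal{Y}\to\bA^1$ be the associated Gr\"obner degeneration. The special fiber is defined by a Stanley--Reisner ideal. It is $F$-split in every characteristic, and hence Du Bois. By \cite{KS16}, a variety is Du Bois near any Cartier divisor that is Du Bois. So the non-Du Bois locus of $\mathcal{Y}$ does not meet the special fiber. This locus is closed and stable under a $\mathbb{G}_m$-action that contracts $\mathcal{Y}$ to a point of the special fiber, so it is empty. The complement of the special fiber is $\Spec R\times\mathbb{G}_m$. Thus $\Spec R$ is Du Bois, which contradicts Theorem~\ref{thm-main}.
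\end{proof}

The classes constructed above persist on the normalization, and they give no information about depth. For $m\leq31$, the collision used in Proposition~\ref{prop-pole} produces no pole, but we have not excluded poles along other collisions. This leaves the following question.

\begin{question}\label{question}
Let $X$ be a smooth projective threefold and $L$ sufficiently positive. Is $\sigma_k(X,L)$ Du Bois for $k\leq32$? If $H^i(X,\cO_X)=0$ for all $i>0$, does it have rational singularities for $k\leq31$, and is it normal and Cohen--Macaulay for every $k$?
\end{question}

\end{document}
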